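# A short proof of asymptotic normality in additive models with highly correlated covariates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Motivated by microarray normalization, Jiang, Fan and Fan (2010) studied a local least squares estimator for additive models whose covariates nearly coincide. We give a short proof of their basic limit theorem. The estimator is viewed as a bilinear fit in two rescaled variables, and its bias is read off from one Taylor expansion written in orthogonal polynomials. The proof covers the full range of bandwidths and requires no third derivative. We also treat the averaged and integrated estimators. The published variance of the former needs an extra condition, and that of the latter needs to be corrected.

## 1. Introduction

Additive models with nearly identical covariates arise when intensity effects are removed from replicated microarrays. For $G$ genes and $J\ge2$ arrays, Fan, Huang and Peng (2005) and Jiang, Fan and Fan (2010) relate the log-ratios $Y_{gj}$ to the log-intensities $X_{gj}$ by

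$$Y_{gj}=\alpha_g+m_j(X_{gj})+\varepsilon_{gj},\qquad E\,m_j(X_{gj})=0. \tag{1.1}$$

Differencing two arrays eliminates the gene effect $\alpha_g$ and leaves an additive model. The intensities of a gene barely change between arrays, however, so the backfitting theory of Opsomer and Ruppert (1997) does not apply.

Jiang, Fan and Fan (2010), hereafter JFF, estimate the derivative $m_1'$ by a local fit, average over arrays, and integrate. Their main result, Theorem 2.1, gives the joint limit law of the four local coefficients. The rest of their theory for highly correlated covariates is derived from it.

Their proof is the only one we know. It expands $m_1$ to obtain a varying coefficient model and moves the remainder into the error. It then expands the coefficient functions, which brings in $m_1'''$, and evaluates a $4\times4$ and a $4\times2$ moment matrix case by case. The modified error is not centered, so a second bias must be extracted from it. For this step and the limit law, JFF refer to an argument of Jiang and Mack (2001).

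We bypass the varying coefficient model. In suitable coordinates $(t,u)$, the four regressors are $1,t,u,tu$ and the limiting design is a product measure. The only monomials of degree at most two that are not fitted are $t^2$ and $u^2$. Each is a fitted term plus a polynomial orthogonal to all four regressors. The fitted terms are the bias, and the orthogonal ones drop out. Thus there is one expansion, there is no bias matrix, and the errors stay centered, so Lindeberg's theorem applies directly.

The tools are classical. The analysis of local fits through their normal equations can be found in Ruppert and Wand (1994) and Fan and Gijbels (1996), and for varying coefficient models in Fan and Zhang (1999). Orthogonal polynomials for a kernel weight appear in Berlinet (1993). The gain in rate from integrating a kernel estimator, used in Section 2.3, is familiar from Newey (1994).

Section 2 describes the estimators and states the results, and Section 3 is a brief discussion. Conditions are listed in Appendix A. Appendix B begins with the complete proof of the main theorem and then treats the two supplementary results.

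## 2. Estimation with highly correlated covariates

### 2.1. The local estimator

For $k=2,\ldots,J$, put $Y_g^{(k)}=Y_{g1}-Y_{gk}$ and $\varepsilon_g^{(k)}=\varepsilon_{g1}-\varepsilon_{gk}$. Then

$$Y_g^{(k)}=m_1(X_{g1})-m_k(X_{gk})+\varepsilon_g^{(k)}. \tag{2.1}$$

High correlation is described by the working model of JFF,

$$X_{g1}=X_{gk}+b\,u_{gk},\qquad b=b_G\to0, \tag{2.2}$$

where $u_{gk}$ is bounded, independent of $X_{gk}$, and has mean zero and variance one. Unit variance is implicit in the formulas of JFF. For a given $k$, any other variance can be absorbed into $b$.

Fix $k$ and a point $x$. For a kernel $K$ and a bandwidth $h$, define

$$T_g=\frac{X_{gk}-x}{h},\qquad z(t,u)=(1,t,u,tu)^T,\qquad z_g=z(T_g,u_{gk}),\qquad \mathbf H=\operatorname{diag}(1,h,b,bh).$$

The vector $\mathbf Hz_g$ is observable. Its entries are $1$, $X_{gk}-x$, $X_{g1}-X_{gk}$ and the product of the last two. The estimator $\hat\theta(x)$ of JFF is the solution of the weighted normal equations

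$$\sum_{g=1}^GK(T_g)\,z_g\{Y_g^{(k)}-z_g^T\mathbf H\hat\theta(x)\}=0. \tag{2.3}$$

With $m_{1k}=m_1-m_k$, its target is

$$\theta(x)=(m_{1k}(x),\,m_{1k}'(x),\,m_1'(x),\,m_1''(x))^T.$$

Write $\hat m_1'(x;k)=e_3^T\hat\theta(x)$, where $e_i$ is the $i$th unit vector.

### 2.2. Asymptotic normality

Set $\mu_j=\int t^jK(t)\,dt$, $\nu_j=\int t^jK^2(t)\,dt$, $\kappa=\mu_2/\mu_0$ and $\gamma_k=Eu_{gk}^3$. Let

$$\mathbf S=\operatorname{diag}(\mu_0,\mu_2,\mu_0,\mu_2),\qquad \mathbf V=\operatorname{diag}(\nu_0,\nu_2,\nu_0,\nu_2).$$

The density of $X_{gj}$ is denoted by $f_j$, and $f(x)$ is the common limit of $f_1(x)$ and $f_k(x)$.

**Theorem 2.1.** *Assume (2.2) and conditions (i)–(v) of Appendix A. If $Gh^5=O(1)$ and $Ghb^4=O(1)$, then (2.3) has a unique solution with probability tending to one, and*

$$\sqrt{Gh}\,\{\mathbf H[\hat\theta(x)-\theta(x)]-\beta(x)\}\xrightarrow{\mathcal D}\mathcal N\Big(0,\ \frac{2\sigma^2}{f(x)}\mathbf S^{-1}\mathbf V\mathbf S^{-1}\Big),$$

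*where*

$$\beta(x)=\tfrac12h^2m_{1k}''(x)\,(\kappa,0,0,0)^T+\tfrac12b^2m_1''(x)\,(1,0,\gamma_k,0)^T.$$

**Remark 2.1.** This is Theorem 2.1 of JFF in full. They center at $\mathbf b(x)(1+o_p(1))$, where

$$\mathbf b(x)=\tfrac12h^2\mathbf S^{-1}\mathbf C\,(m_{1k}''(x),\,b\,m_1'''(x))^T+\tfrac12b^2m_1''(x)\mathbf S^{-1}\mathbf c^*.$$

Since $K$ is symmetric, their $\mathbf C$ has columns $\mu_2e_1$ and $\mu_2e_3$, and $\mathbf c^*=\mu_0(1,0,\gamma_k,0)^T$. Hence

$$\mathbf b(x)=\beta(x)+\tfrac12h^2b\kappa\, m_1'''(x)e_3.$$

The rate conditions give $\sqrt{Gh}\,\beta(x)=O(1)$ and $\sqrt{Gh}\,h^2b\to0$. The two centerings therefore differ by $o_p((Gh)^{-1/2})$, and the two statements are equivalent whenever $m_1'''(x)$ exists.

The third coordinate gives Corollary 2.1 of JFF.

**Corollary 2.1.** *In the setting of Theorem 2.1,*

$$\sqrt{Gh}\,b\,\{\hat m_1'(x;k)-m_1'(x)-\tfrac12b\gamma_km_1''(x)\}\xrightarrow{\mathcal D}\mathcal N\Big(0,\frac{2\sigma^2\nu_0}{f(x)\mu_0^2}\Big).$$

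### 2.3. The averaged and integrated estimators

JFF go on to consider

$$\hat m_1'(x)=\frac1{J-1}\sum_{k=2}^J\hat m_1'(x;k),\qquad \hat m_1(x)=\frac1G\sum_{g=1}^G\int_{X_{g1}}^x\hat m_1'(y)\,dy.$$

Their Theorems 2.2 and 2.3 on these estimators do not hold as printed, so we give corrected versions. Neither is needed for Theorem 2.1. With the limiting cross moments $\rho(k,\ell)$ of condition (vi) and Kronecker's $\delta_{k\ell}$, put

$$\rho=\frac1{(J-1)^2}\sum_{k,\ell=2}^J(1+\delta_{k\ell})\rho(k,\ell),\qquad\bar\gamma=\frac1{J-1}\sum_{k=2}^J\gamma_k.$$

**Theorem 2.2.** *Let the assumptions of Theorem 2.1 hold for every $k$. If also (vi) holds and $b=o(h)$, then*

$$\sqrt{Gh}\,b\,\{\hat m_1'(x)-m_1'(x)-\tfrac12b\bar\gamma m_1''(x)\}\xrightarrow{\mathcal D}\mathcal N\Big(0,\frac{\rho\sigma^2\nu_0}{f(x)\mu_0^2}\Big).$$

**Remark 2.2.** The condition $b=o(h)$ is absent from JFF, but it cannot simply be dropped. Let $J=3$ and $x=1/2$. Take $X_{g2}$ uniform on $[0,1]$ and $u_{g2}$ uniform on $[-\sqrt3,\sqrt3]$. Put $u_{g3}=-u_{g2}$ if $X_{g1}\in[\sqrt3b,1-\sqrt3b]$, and $u_{g3}=u_{g2}$ otherwise. On that interval the conditional law of $u_{g2}$ given $X_{g1}$ is symmetric. Thus $(X_{g3},u_{g3})$ has the law of $(X_{g2},u_{g2})$, and (2.2) holds for both arrays. Here $\rho(2,3)=-1$ and $\rho=1/2$.

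Now take $h=G^{-1/2}$ and $b=G^{-1/4}$. A gene enters both local fits only if $|u_{g2}|=O(h/b)$, so the left side of (B.6) below tends to zero for $k\ne\ell$. By (B.5), the limiting variance then has the factor $1$ in place of $\rho=1/2$.

For the integrated estimator, let $X_{g2},\ldots,X_{gJ}$ have density $f$ and distribution function $F$ on a compact interval $I$. The local fit is undefined far from $I$. We compute it on a nonrandom interval $I_G\supseteq I$ whose endpoints are within $o(h)$ of those of $I$, and set $\hat m_1'=0$ elsewhere. If $b=o(h)$, then $I_G$ can be chosen to contain every $X_{g1}$, and this convention has no effect.

**Theorem 2.3.** *Assume (2.2) and conditions (i)–(vii). Fix $x\in I$ and put $w(y)=F(y)-1(y\ge x)$. If $Gb^2h^4=O(1)$ and $Gb^4=O(1)$, then*

$$\sqrt G\,b\,\{\hat m_1(x)-m_1(x)-B(x)\}\xrightarrow{\mathcal D}\mathcal N\Big(0,\ \rho\sigma^2\int_I\frac{w^2(y)}{f(y)}\,dy\Big),$$

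*where*

$$B(x)=\tfrac12h^2\kappa\Big\{m_1''(x)-\int_I m_1''f\Big\}+\tfrac12b\bar\gamma\Big\{m_1'(x)-\int_I m_1'f\Big\}.$$

**Remark 2.3.** The rate and the bias agree with JFF, but their variance is $\rho\sigma^2/\{4f^2(x)\}$. Take $J=2$, $f$ uniform on $[0,1]$, $x=1/2$, $h=G^{-1/5}$ and $b=G^{-1/4}$. Their formula gives $\sigma^2/2$, whereas the limiting variance is $\sigma^2/6$.

## 3. Discussion

In this approach $b$ acts as a second bandwidth, and the law of $u_{gk}$ acts as a second kernel. The two bias terms then have the same origin, and the two rate conditions of Theorem 2.1 reduce to $\sqrt{Gh}(h^2+b^2)=O(1)$. The skewness $\gamma_k$ appears because the second kernel need not be symmetric.

We have not revisited the backfitting results in Section 3 of JFF. They concern covariates that are not highly correlated, and they rest on existing backfitting theory.

## Appendix A: Conditions

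Theorem 2.1 uses the following conditions, in which $c$ is a constant.

(i) $K$ is continuous, symmetric and zero outside $[-c,c]$, and $\mu_0\mu_2\ne0$. The law of each $u_{gk}$ is fixed and is carried by $[-c,c]$.

(ii) $f_k(y)\to f(x)\in(0,\infty)$ as $G\to\infty$ and $y\to x$. This covers any fixed density that is continuous and positive at $x$. Since $f_1(y)=Ef_k(y-bu_{gk})$, the same limit holds for $f_1$.

(iii) $h\to0$ and $Gh\to\infty$.

(iv) $m_1$ and $m_k$ are twice differentiable at $x$. They do not depend on $G$, apart from the centering constants in (1.1).

(v) Genes are independent, and for each $G$ the vectors $\mathbf X_g=(X_{g1},\ldots,X_{gJ})$ are identically distributed. Given $\mathbf X_g$, the vector $\boldsymbol\varepsilon_g=(\varepsilon_{g1},\ldots,\varepsilon_{gJ})^T$ has mean zero and covariance $\sigma^2\mathbf I_J$, with $\sigma^2>0$. Moreover,

$$E\{|\boldsymbol\varepsilon_g|^21(|\boldsymbol\varepsilon_g|>L)\mid\mathbf X_g\}\le\omega(L)$$

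for a fixed function $\omega$ that tends to zero at infinity.

Condition (v) spells out the sampling model. It holds for i.i.d. centered errors of finite variance that are independent of the covariates.

The last two conditions are used only in Section 2.3.

(vi) $E(u_{gk}u_{g\ell}\mid X_{g1}=y)\to\rho(k,\ell)$ as $G\to\infty$ and $y\to x$. For $k=\ell$ this follows from (ii), with $\rho(k,k)=1$. For $k\neq\ell$ it makes explicit a factorization of moments used by JFF.

(vii) $f_2=\cdots=f_J=f$ is fixed, continuous and positive on $I$, and zero elsewhere. Condition (vi) holds at every interior point of $I$, and (ii) is required only at such points. Near $I$, each $m_k$ is $C^2$ and $m_1$ is $C^3$. Finally, $K\ge0$ and $Gh/\log G\to\infty$.

## Appendix B: Proofs of theorems

### Proof of Theorem 2.1

*Two elementary limits.* For a function $\phi(t,u)$, put

$$P_G\phi=\frac1{Gh}\sum_{g=1}^GK(T_g)\phi(T_g,u_{gk}),\qquad P\phi=\int K(t)\,E\phi(t,u_{1k})\,dt.$$

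Let $\phi_G$ be uniformly bounded on $[-c,c]^2$. Since $X_{gk}$ and $u_{gk}$ are independent, $P_G\phi_G$ has mean $\int K(t)E\phi_G(t,u_{1k})f_k(x+ht)\,dt$. Its variance is $O(1/(Gh))$, because each summand is bounded and is nonzero with probability $O(h)$. Hence, by (ii),

$$P_G\phi_G=f(x)P\phi_G+o_p(1). \tag{B.1}$$

Next let $\xi_g\in\mathbb R^J$ be a function of $\mathbf X_g$, with $|\xi_g|\le\delta_G$ for constants $\delta_G\to0$. Then

$$\operatorname{Var}\Big(\sum_g\xi_g^T\boldsymbol\varepsilon_g\Big)\to s^2\quad\text{implies}\quad\sum_g\xi_g^T\boldsymbol\varepsilon_g\xrightarrow{\mathcal D}\mathcal N(0,s^2). \tag{B.2}$$

Indeed, the variance is $\sigma^2\sum_gE|\xi_g|^2$, and the Lindeberg sum at level $\eta$ is at most $\omega(\eta/\delta_G)\sum_gE|\xi_g|^2\to0$.

*The expansion.* Expand $m_1$ and $m_k$ to second order at $x$. Uniformly on $[-c,c]^2$,

$$\begin{aligned}m_1(x+ht+bu)-m_k(x+ht)&=z^T\mathbf H\theta+\tfrac12h^2m_{1k}''(x)t^2+\tfrac12b^2m_1''(x)u^2+o(h^2+b^2)\\&=z^T(\mathbf H\theta+\beta)+r,\end{aligned}$$

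where

$$r=\tfrac12h^2m_{1k}''(x)\,(t^2-\kappa)+\tfrac12b^2m_1''(x)\,(u^2-\gamma_ku-1)+o(h^2+b^2).$$

The polynomials $1,t,t^2-\kappa$ are orthogonal for $K(t)\,dt$. The polynomials $1,u,u^2-\gamma_ku-1$ are orthogonal for the law of $u_{1k}$. Since $P$ is the product of these two measures,

$$P(zz^T)=\mathbf S,\qquad P(zr)=o(h^2+b^2). \tag{B.3}$$

*The normal equations.* Substituting (2.1) and the expansion into (2.3) gives the exact identity

$$P_G(zz^T)\,\sqrt{Gh}\,\{\mathbf H(\hat\theta-\theta)-\beta\}=P_G(\sqrt{Gh}\,zr)+\frac1{\sqrt{Gh}}\sum_{g=1}^GK(T_g)z_g\varepsilon_g^{(k)}. \tag{B.4}$$

By (B.1) and (B.3), the matrix on the left tends in probability to the invertible matrix $f(x)\mathbf S$.

The rate conditions say that $\sqrt{Gh}(h^2+b^2)=O(1)$. Thus $\sqrt{Gh}\,zr$ is uniformly bounded, and (B.1) and (B.3) show that the first term on the right is $o_p(1)$.

The last term has coefficients that are uniformly $O((Gh)^{-1/2})$. Its covariance matrix is

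$$2\sigma^2\int K^2(t)\,E(zz^T)(t,u_{1k})\,f_k(x+ht)\,dt\longrightarrow2\sigma^2f(x)\mathbf V.$$

By (B.2), applied to each linear combination of its coordinates, it converges to $\mathcal N(0,2\sigma^2f(x)\mathbf V)$. Slutsky's lemma completes the proof. ∎

### Proof of Theorem 2.2

Write $T_{gj}=(X_{gj}-x)/h$. Solve (B.4) for the third coordinate and average over $k$. The statistic in the theorem becomes

$$\frac1{(J-1)f(x)\mu_0\sqrt{Gh}}\sum_{g=1}^G\sum_{k=2}^JK(T_{gk})u_{gk}\varepsilon_g^{(k)}+o_p(1). \tag{B.5}$$

We have $|T_{gk}-T_{g1}|\le cb/h\to0$, and $K$ is uniformly continuous with compact support. Hence (ii) and (vi) give

$$h^{-1}E\{K(T_{gk})K(T_{g\ell})u_{gk}u_{g\ell}\}=h^{-1}E\{K^2(T_{g1})u_{gk}u_{g\ell}\}+o(1)\to f(x)\nu_0\rho(k,\ell). \tag{B.6}$$

Since $E(\varepsilon_g^{(k)}\varepsilon_g^{(\ell)}\mid\mathbf X_g)=(1+\delta_{k\ell})\sigma^2$, the result follows from (B.2). ∎

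### Proof of Theorem 2.3

Below, $C$ denotes a generic constant.

*Reduction.* Let $\hat F_1$ be the empirical distribution function of the $X_{g1}$, and put $\hat w(y)=\hat F_1(y)-1(y\ge x)$. Then

$$\hat m_1(x)=\int\hat w\,\hat m_1',\qquad\int\hat w\,m_1'=m_1(x)-\frac1G\sum_gm_1(X_{g1})=m_1(x)+O_p(G^{-1/2}).$$

Since $|X_{g1}-X_{g2}|\le cb$, the Glivenko–Cantelli theorem gives $\sup|\hat w-w|=o_p(1)$. Outside $I$, the function $w$ vanishes, and $\hat w$ vanishes except on a set of length at most $2cb$. As $\sqrt G\,b^2=O(1)$, it follows that

$$\sqrt G\,b\,\{\hat m_1(x)-m_1(x)\}=\sqrt G\,b\int_{I_G}\hat w\,(\hat m_1'-m_1')+o_p(1). \tag{B.7}$$

*The design matrices.* Fix $k$. From now on $T_g$, $z_g$ and $P_G=P_{G,y}$ are centered at $y\in I_G$. Put $\mathbf S_y=P_{G,y}(zz^T)$. Then

$$E\mathbf S_y=\operatorname{diag}(\mathbf N_y,\mathbf N_y),\qquad\mathbf N_y=\int(1,t)^T(1,t)K(t)f(y+ht)\,dt.$$

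For any small $\delta>0$ and all large $G$, the set $\{t:y+ht\in I\}$ contains $[\delta,c]$ or $[-c,-\delta]$. So the eigenvalues of $\mathbf N_y$ are bounded away from zero, uniformly in $y\in I_G$. Moreover,

$$\sup_{y\in I_G}\|\mathbf S_y-E\mathbf S_y\|=o_p(1). \tag{B.8}$$

To see this, take a grid of mesh $\delta h$ with $\delta<1$. It has $O(G)$ points. At each grid point, Bernstein's inequality bounds the probabilities of the following two events by $Ce^{-c_\eta Gh}$, with $c_\eta>0$:

- $\|\mathbf S_y-E\mathbf S_y\|>\eta$;
- more than $CGh$ of the $X_{gk}$ lie within $(c+1)h$ of $y$.

Since $Gh/\log G\to\infty$, with probability tending to one none of these events occurs. Between grid points, $\mathbf S_y$ and $E\mathbf S_y$ then change by at most $C$ times the modulus of continuity of $t\mapsto K(t)zz^T$ at $\delta$. Letting $\eta$ and $\delta$ tend to zero proves (B.8).

We may therefore work on an event $\Omega_G$, determined by the covariates and of probability tending to one, on which $\|\mathbf S_y\|+\|\mathbf S_y^{-1}\|\le C$ for all $y\in I_G$. There the functional

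$$L_y\phi=e_3^T\mathbf S_y^{-1}P_{G,y}(z\phi)$$

satisfies $|L_y\phi|\le C\sup_{[-c,c]^2}|\phi|$, because $K\ge0$. It also satisfies $L_y(z^Tv)=v_3$ for all $v\in\mathbb R^4$.

*The bias.* Since $bh^2+b^2=O(G^{-1/2})$, Taylor's theorem gives, uniformly in $y\in I_G$ and $(t,u)\in[-c,c]^2$,

$$m_1(y+ht+bu)-m_k(y+ht)=z^T\mathbf H\theta(y)+q_y(t)+\tfrac12bh^2m_1'''(y)ut^2+\tfrac12b^2m_1''(y)u^2+o(G^{-1/2}).$$

Here $q_y(t)=m_{1k}(y+ht)-m_{1k}(y)-ht\,m_{1k}'(y)=O(h^2)$. Applying $L_y$ to this expansion gives the noise-free part of $b\,\hat m_1'(y;k)$, and the first term yields $b\,m_1'(y)$.

Subtract from $q_y$ its least squares line for the weight $K(t)f(y+ht)$. This leaves $L_yq_y$ unchanged, preserves the bound $O(h^2)$, and makes $EP_{G,y}(zq_y)=0$. The variance bound used for (B.1) then gives

$$E\Big\{1_{\Omega_G}\int_{I_G}|L_yq_y|\,dy\Big\}\le Ch^2(Gh)^{-1/2}=o(G^{-1/2}).$$

At each interior point of $I$, (B.1) gives $L_y(ut^2)\to\kappa$ and $L_y(u^2)\to\gamma_k$ in probability. Both are bounded on $\Omega_G$, so by dominated convergence these limits may be integrated over $y$. Finally, $\int w\varphi'=\varphi(x)-\int\varphi f$ for every $C^1$ function $\varphi$. After averaging over $k$, the noise-free part of (B.7) is therefore $\sqrt G\,b\,B(x)+o_p(1)$.

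*The noise.* Before averaging over $k$, the contribution of the errors to (B.7) is $G^{-1/2}\sum_gA_g\varepsilon_g^{(k)}$, where

$$A_g=h^{-1}\int_{I_G}\hat w(y)K(T_g)\,e_3^T\mathbf S_y^{-1}z_g\,dy.$$

These weights depend only on the covariates and are bounded on $\Omega_G$. Put $\psi=w/f$ on $I$ and $\psi=0$ elsewhere.

Suppose that $X_{gk}$ is more than $2ch$ away from $x$ and from the endpoints of $I$. Wherever $K(T_g)\neq0$, we then have $\mathbf S_y=f(X_{gk})\mathbf S+o_p(1)$ and $\hat w(y)=w(X_{gk})+o_p(1)$, uniformly. Since $e_3^T\mathbf S^{-1}z=u/\mu_0$, it follows that $A_g=\psi(X_{gk})u_{gk}+o_p(1)$ uniformly over these genes. The remaining genes form a fraction $O_p(h)$ of the sample. Hence

$$G^{-1}\sum_g\{A_g-\psi(X_{gk})u_{gk}\}^2=o_p(1).$$

Chebyshev's inequality, conditionally on the covariates, now yields

$$\sqrt G\,b\,\{\hat m_1(x)-m_1(x)-B(x)\}=\frac1{(J-1)\sqrt G}\sum_{g=1}^G\sum_{k=2}^J\psi(X_{gk})u_{gk}\varepsilon_g^{(k)}+o_p(1).$$

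The function $\psi$ is bounded and almost everywhere continuous, so $E|\psi(X_{gk})-\psi(X_{g1})|\to0$. By (vi) and dominated convergence,

$$E\{\psi(X_{gk})\psi(X_{g\ell})u_{gk}u_{g\ell}\}\to\rho(k,\ell)\int_Iw^2/f.$$

An application of (B.2) finishes the proof. ∎
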